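\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PLQ}{\mathcal{C}_{PL}^{\mathbf{Q}}}

\title[A direct proof of the toric Yau-Tian-Donaldson correspondence]
{A direct proof of the uniform Yau-Tian-Donaldson correspondence for polarized toric manifolds}
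\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the uniform Yau-Tian-Donaldson correspondence for extremal K\"ahler metrics on polarized toric manifolds, in the form stated by Nitta and Saito.
The existence part is proved directly, without appeal to the theorems of Chen-Cheng and He.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $(X,L)$ be a polarized manifold of dimension $n$.
A K\"ahler metric in $c_1(L)$ is \emph{extremal} when the gradient of its scalar curvature is holomorphic.
The Yau-Tian-Donaldson conjecture seeks a stability condition equivalent to the existence of such a metric.
Relative K-polystability can be strengthened either by asking for a uniform lower bound or by admitting more test objects.
Nitta and Saito \cite{NS21} showed that for toric manifolds these strengthenings agree, and that they characterize existence.
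In this paper we give simpler proofs of both results.

Suppose that $(X,L)$ is toric, with integral Delzant polytope
\begin{align*}
P=\{x\in\R^n\mid \ell_j(x):=\langle\lambda_j,x\rangle+d_j\ge0\ (j=1,\dots,r)\},
\end{align*}
where the $\lambda_j$ are the primitive normals of the facets.
Let $\sigma$ be the measure on $\partial P$ equal to $|\lambda_j|^{-1}$ times Lebesgue measure on the $j$-th facet, and put $\overline s=\sigma(\partial P)/|P|$.
There is a unique affine function $V$ for which
\begin{align*}
L_V(f)=\int_{\partial P}f\,d\sigma-\int_P(\overline s+V)f\,dx
\end{align*}
vanishes on all affine functions.
Writing $\fint$ for an average, the \emph{$J$-norm} is
\begin{align*}
\|f\|_J=\inf_{\ell\ \mathrm{affine}}\Big(\fint_P(f+\ell)\,dx-\inf_P(f+\ell)\Big).
\end{align*}
We consider the following spaces of lower semicontinuous convex functions $P\to(-\infty,+\infty]$.
\begin{itemize}
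\item $\cE_1$: those integrable on $P$.
\item $\cC_*$: those integrable on $\partial P$, and finite and continuous on the union $P^*$ of the interior $P^\circ$ and the relative interiors of the facets.
\item $\cC_{PL}$ and $\PLQ$: the maxima of finitely many affine, respectively rational affine, functions.
\item $\cC_\infty$: those continuous on $P$ and smooth on $P^\circ$.
\item $\cS$: those $u$ for which $u-u_0\in C^\infty(P)$, where $u_0=\sum_j\ell_j\log\ell_j$, and whose restriction to the relative interior of each face, $P$ included, has positive definite Hessian.
\end{itemize}
Fix $x_0\in P^\circ$.
We call $f$ \emph{normalized} if $f\ge f(x_0)=0$, and write $\widetilde\cF$ for the set of normalized elements of a space $\cF$.
The first theorem of Nitta and Saito is the following.

\begin{theorem}[\cite{NS21}]\label{thm:equiv}
For each $\cF\in\{\cE_1,\cC_*,\cC_{PL},\PLQ,\cC_\infty,\cS\}$, the following conditions are equivalent.
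\begin{description}
\item[$(b)_\cF$] For some $\delta>0$, every $f\in\widetilde\cF$ satisfies $L_V(f)\ge\delta\int_{\partial P}f\,d\sigma$.
\item[$(J)_\cF$] For some $\delta>0$, every $f\in\cF$ satisfies $L_V(f)\ge\delta\|f\|_J$.
\item[$(\mathrm K)_{\cC_*}$] $L_V\ge0$ on $\cC_*$, with equality exactly at the affine functions.
\item[$(\mathrm K)_{\cE_1}$] $L_V\ge0$ on $\cE_1$, with equality exactly at the affine functions.
\end{description}
\end{theorem}

As in \cite{NS21}, $(X,L)$ is called \emph{uniformly relatively K-polystable} when $(J)_{\PLQ}$ holds.
Let $T$ be a maximal algebraic torus of automorphisms of $(X,L)$, with maximal compact subgroup $S$.
Maximal tori are conjugate, so we take $T$ to be the torus that defines the toric structure.

\begin{theorem}[The toric Yau-Tian-Donaldson correspondence, \cite{NS21}]\label{thm:YTD}
The following conditions on a polarized toric manifold $(X,L)$ are equivalent.
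\begin{enumerate}[\upshape(1)]
\item The class $c_1(L)$ contains an $S$-invariant extremal K\"ahler metric.
\item $(X,L)$ is uniformly relatively K-polystable.
\item The relative K-energy is $T$-coercive.
\end{enumerate}
\end{theorem}

In \cite{NS21}, Theorem \ref{thm:equiv} is proved case by case from approximation and compactness results of \cite{Don02} and \cite{CLS14}.
Theorem \ref{thm:YTD} is then obtained by quoting \cite{CLS14}, \cite{ZZ08} and, for existence, the theorem of He \cite{He19} with its toric reduction \cite{Leg19}.
He's theorem rests on the a priori estimates of Chen and Cheng \cite{CC21a,CC21b} and on finite energy pluripotential theory.

The shortest proof of existence that we know is that of Li, Lian and Sheng \cite{LLS}.
They bound the entropy by means of Darvas's $d_1$-distance, and then quote the Chen-Cheng estimates.
Those estimates use Yau's solution of the Calabi conjecture, Tian's $\alpha$-invariant, Ko\l odziej's $L^\infty$ estimate, an integral estimate and Moser iteration.
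We also mention the flow proof of Tian and Zheng \cite{TZ26} for toric metrics of constant scalar curvature, and the uniform correspondence for general polarized manifolds \cite{Tru26}, which again builds on \cite{CC21a,CC21b}.

We prove Theorem \ref{thm:equiv} by one cycle of implications, valid for all six spaces at once.
For Theorem \ref{thm:YTD} we prove the a priori estimates themselves, and there are two simplifications.
\begin{enumerate}[\upshape(a)]
\item The potential and the volume ratio are bounded by applying Morrey's inequality to the Legendre transform of a potential of $\Ric(\omega)+\kappa\omega$ (Proposition \ref{prop:C0}).
This one argument in real convex analysis replaces the entropy, the $d_1$-distance, and the theorems of Yau, Tian and Ko\l odziej.
We have not found it in the literature.
\item The metric is bounded by one integration by parts and one contact set argument in a coordinate ball (Propositions \ref{prop:Lk} and \ref{prop:C2}).
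No iteration is needed.
\end{enumerate}
Beyond textbook convex analysis, K\"ahler identities and linear elliptic theory, we use only the toric formulas and the three standard inequalities stated in Section \ref{sec:background}.

Several ingredients are due to others.
The compactness argument in Section \ref{sec:equiv} is of the kind introduced in \cite{Don02}, and the norms involved are also compared in \cite{Hisa16} and \cite{Apo22}.
Morrey's inequality is applied to Legendre transforms in \cite{BB13}.
Contact sets go back to Alexandrov, and appear in this subject in \cite{CC21a} and \cite{TZ26}.
Proposition \ref{prop:Lk} is the integral estimate of \cite{CC21a}, with the same weight, started from the Chern-Lu inequality; see \cite{JP26} for a recent version for weighted equations.
Lemma \ref{lem:Bochner} is a form of the differential inequalities of Chen, Li and Sheng \cite[Section 5]{CLS10}; see also \cite[Section 4]{CC21a}.
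Section \ref{sec:YTD} follows \cite{CLS14} for necessity, \cite{Don08} and \cite{LLS} for the continuity method, and \cite{Don02}, \cite{ZZ08} and \cite{Hisa16} for coercivity.

\section{Background materials}\label{sec:background}
\subsection{Notation and conventions}
We move $x_0$ to the origin; the word ``rational'' still refers to the original coordinates.
For $A\in C^\infty(P)$ put
\begin{align*}
b(f)=\int_{\partial P}f\,d\sigma,\qquad \cL_A(f)=b(f)-\int_PAf\,dx,
\end{align*}
so that $L_V=\cL_{\overline s+V}$.
We call $A$ \emph{balanced} if $\cL_A$ vanishes on affine functions.
The support function of a polytope $Q$ is $h_Q(y)=\max_{p\in Q}\langle p,y\rangle$.

We suppress the factor $2\pi$ in K\"ahler classes.
For a K\"ahler form $\omega$ we use $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $s(\omega)=\tr_\omega\Ric(\omega)$.
Norms and inner products of tensors on $X$ are taken with respect to $\omega$ unless stated otherwise.
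The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Symplectic potentials}\label{sec:potentials}
The following dictionary is due to Guillemin \cite{G94} and Abreu \cite{Ab98,Ab03}; see also \cite{Apo22}.
Put $y_i=\log|z_i|^2$ on the open orbit $(\mathbf C^\times)^n$.
There, every $S$-invariant K\"ahler form on $X$, in any class, can be written $\omega=\ddb\phi$ with $\phi=\phi(y)$.
For any such $\phi$, the gradient $\nabla\phi$ is a diffeomorphism from $\R^n$ onto the interior of a polytope $Q$, it extends to the moment map $\mu\colon X\to Q$, and $\phi-h_Q$ is bounded.

In the class $c_1(L)$ we arrange $Q=P$.
The Legendre transforms $u(x)=\sup_y(\langle x,y\rangle-\phi(y))$ that arise are then exactly the elements of $\cS$.
Let $\phi_0,\omega_0,\mu_0$ correspond to $u_0$.
Then $\varphi=\phi-\phi_0$ extends smoothly to $X$, with
\begin{align*}
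\omega=\omega_0+\ddb\varphi,\qquad \mu=\mu_0+(\partial\varphi/\partial y_i)_i,
\end{align*}
and every $S$-invariant K\"ahler potential arises in this way.
The vector fields $\partial/\partial y_i$ extend smoothly to $X$.
Adding an affine function to $u$ amounts to pulling back $\omega$ by an element of $T$.

We identify $x=\nabla\phi(y)$ with $y=\nabla u(x)$, and put
\begin{align*}
\psi=-\log\det D^2\phi=\log\det D^2u.
\end{align*}
Then $dx=e^{-\psi}dy$ and $\Ric(\omega)=\ddb\psi$.
With $(\phi^{ij})$ and $(u^{ij})$ the inverse Hessians, the scalar curvature is the smooth function on $P$ given by
\begin{align}\label{eq:Abreu}
s(u)=\phi^{ij}\psi_{y_iy_j}=u^{ij}(\psi_{x_ix_j}-\psi_{x_i}\psi_{x_j})=-(u^{ij})_{x_ix_j}.
\end{align}
Donaldson's integration by parts formula \cite[Lemma 3.3.5]{Don02} states that
\begin{align}\label{eq:parts}
\int_Pu^{ij}f_{ij}\,dx=\cL_{s(u)}(f)\qquad(u\in\cS,\ f\in\cC_\infty).
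\end{align}
In particular $s(u)$ is balanced.
The metric is extremal if and only if $s(u)$ is affine, that is, $s(u)=\overline s+V$.

\subsection{Energy functionals}
The Monge-Amp\`ere energy $E$ and the relative K-energy $M_V$ vanish at $\varphi=0$ and have variations
\begin{align*}
\dot E=\fint_X\dot\varphi\,\omega^n,\qquad
\dot M_V=-\fint_X\dot\varphi\,\big(s(\omega)-\overline s-V\circ\mu\big)\,\omega^n.
\end{align*}
Let $J(\varphi)=\fint_X\varphi\,\omega_0^n-E(\varphi)$, and let $J_T$ be the infimum of $J$ over the $T$-orbit of $\omega$.
The relative K-energy is \emph{$T$-coercive} if $M_V\ge\delta J_T-C$ on $S$-invariant potentials, for some $\delta,C>0$.

Since $\dot u=-\dot\varphi$, differentiation and \eqref{eq:parts} give $E(\varphi)=-\fint_P(u-u_0)\,dx$ and $|P|\,M_V(\varphi)=\cM(u)-\cM(u_0)$, where
\begin{align*}
\cM(u)=L_V(u)-\int_P\log\frac{\det D^2u}{\det D^2u_0}\,dx.
\end{align*}
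By Green's formula, $\fint_X\varphi\,\omega_0^n$ differs from $\sup_X\varphi=\sup_P(u_0-u)$ by a uniformly bounded amount.
Hence $J(\varphi)=\fint_Pu\,dx-\inf_Pu+O(1)$ and $J_T(\varphi)=\|u\|_J+O(1)$.
Thus $T$-coercivity means that, for some $\delta,C>0$,
\begin{align}\label{eq:coercive}
\cM(u)\ge\delta\|u\|_J-C\qquad(u\in\cS).
\end{align}

\subsection{Three standard inequalities}
\begin{fact}[Morrey; {\cite[Lemmas 7.12 and 7.16]{GT}}]\label{fact:Morrey}
On a bounded convex domain $\Omega\subset\R^n$, every bounded locally Lipschitz function $v$ satisfies $\osc_\Omega v\le C_\Omega\|\nabla v\|_{L^{n+1}(\Omega)}$.
\end{fact}

\begin{fact}[Chern-Lu; {\cite[Section 7.1]{JMR16}}]\label{fact:ChernLu}
Let $\omega$ be a K\"ahler form on $X$ and $\tau=\tr_\omega\omega_0$.
Then, with $C$ depending only on $\omega_0$,
\begin{align*}
\Delta\log\tau\ge\tau^{-1}\langle\Ric(\omega),\omega_0\rangle-C\tau.
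\end{align*}
\end{fact}

\begin{fact}[Evans-Krylov estimate; {\cite[Theorem 1.1]{Wa12}}]\label{fact:EK}
Let $w$ be smooth and strictly plurisubharmonic on the unit ball of $\mathbf C^n$.
Suppose that $|w|$, $\sum_iw_{i\bar i}$ and the $C^1$-norm of $\log\det(w_{i\bar j})$ are at most $\Lambda$.
Then $\|w\|_{C^{2,\beta}}\le C$ on the ball of radius $1/2$, where $\beta\in(0,1)$ and $C$ depend only on $n$ and $\Lambda$.
\end{fact}

\section{Proof of Theorem \ref{thm:equiv}}\label{sec:equiv}
We prove the theorem with $L_V$ replaced by $\cL_A$, for any balanced $A$.
The Delzant condition is not used.

\subsection{Normalized convex functions}
\begin{lemma}\label{lem:convex}
Let $f$ be a normalized lower semicontinuous convex function on $P$.
The following hold, with $C$ independent of $f$.
\begin{enumerate}[\upshape(i)]
\item For each $x\in P$, $f(tx)$ increases to $f(x)$ as $t\uparrow1$.
\item $\int_{P\setminus tP}f\,dx\le C(1-t)\,b(f)$ for $0\le t<1$. In particular $\int_Pf\,dx\le Cb(f)$.
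\item If $f$ is integrable on $P$, then $\|f\|_J\le\fint_Pf\,dx\le C\|f\|_J$.
\item If $b(f)<\infty$, then $f\in\cC_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Convexity and $f\ge f(0)=0$ make $f(tx)$ nondecreasing on $0\le t\le1$, and lower semicontinuity gives (i).
In the coordinates $x=t\zeta$, with $\zeta\in\partial P$, we have $dx\le C\,dt\,d\sigma(\zeta)$.
So (ii) follows from (i).

The first inequality in (iii) is clear.
For the second, fix $a>0$ with $-aP\subset P$, and let $g=f+\ell$ with $\ell$ affine and $\inf_Pg=0$.
Then $\ell\le g$ and $a\ell(x)+\ell(-ax)=(1+a)g(0)\ge0$.
Hence $f(x)\le g(x)+a^{-1}g(-ax)$, and $\int_Pf\le(1+a^{-n-1})\int_Pg$.

In (iv), $f$ is finite almost everywhere on $P$ and on each facet, so it is finite on $P^*$ by convexity.
Given $\zeta\in P^*$, let $\Pi\subset P^*$ be the intersection of $P$ with a small cube centered at $\zeta$.
On $\Pi$, $f$ is at most its largest value $m$ at a vertex of $\Pi$.
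For $0<t<1$ we get $f\le(1-t)f(\zeta)+tm$ on $\zeta+t(\Pi-\zeta)$, which is a neighborhood of $\zeta$ in $P$.
So $f$ is also upper semicontinuous at $\zeta$.
\end{proof}

An element of any of the six spaces can be normalized within that space by subtracting a supporting affine function at $0$.
For $\PLQ$, subtract a rational affine piece that attains the maximum at $0$.
This changes neither $\cL_A(f)$ nor $\|f\|_J$.
By (ii), $\cC_*\subset\cE_1$, so all six spaces lie in $\cE_1$.

\subsection{Approximations}
\begin{lemma}\label{lem:approx}
\begin{enumerate}[\upshape(i)]
\item For $f\in\cC_{PL}$ there are $u_k\in\cS$ with $D^2u_k\ge D^2u_0$ such that $u_k/k\to f$ uniformly on $P$.
\item For $f\in\widetilde\cE_1$ there are normalized $f_k\in\PLQ$ increasing to $f$ at every point of $P$.
In particular $f_k\to f$ in $L^1(P)$, $b(f_k)\to b(f)$ and $\cL_A(f_k)\to\cL_A(f)$.
\end{enumerate}
\end{lemma}
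\begin{proof}
If $f=\max_ia_i$ with $a_i$ affine, take $u_k=u_0+\log\sum_ie^{ka_i}$.
For (ii), a lower semicontinuous convex function is the supremum of its affine minorants \cite[Theorem 12.1]{Roc70}.
As $P$ is bounded, the rational ones suffice.
Enumerate them as $a_1,a_2,\dots$, put $f_k=\max\{0,a_1,\dots,a_k\}$, and use monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}
We show that
\begin{align*}
(b)_{\cE_1}\Rightarrow(b)_\cF\Rightarrow(J)_\cF\Rightarrow(J)_{\PLQ}\Rightarrow(b)_{\cE_1}
\Rightarrow(\mathrm K)_{\cE_1}\Rightarrow(\mathrm K)_{\cC_*}\Rightarrow(b)_{\cE_1}.
\end{align*}
The first and sixth implications are restrictions to a smaller space.
The second follows from Lemma \ref{lem:convex} (ii) and (iii).
The fifth holds because a normalized $f$ with $b(f)=0$ vanishes, by Lemma \ref{lem:convex} (i) and (ii).

For $(J)_\cF\Rightarrow(J)_{\PLQ}$, note that $\cF$ contains $\PLQ$ or $\cS$.
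In the latter case apply Lemma \ref{lem:approx} (i): both $\cL_A$ and $\|\cdot\|_J$ are positively homogeneous and continuous under uniform convergence.

For $(J)_{\PLQ}\Rightarrow(b)_{\cE_1}$, let $f\in\PLQ$ be normalized.
By Lemma \ref{lem:convex} (iii),
\begin{align*}
b(f)=\cL_A(f)+\int_PAf\,dx\le\cL_A(f)+C\|f\|_J\le(1+C/\delta)\,\cL_A(f).
\end{align*}
Lemma \ref{lem:approx} (ii) extends the resulting inequality to $\widetilde\cE_1$.

Finally, suppose that $(b)_{\cE_1}$ fails.
Then there are $f_k\in\widetilde\cE_1$ with $b(f_k)=1$ and $\cL_A(f_k)<1/k$.
The integrals $\int_Pf_k$ are bounded, so the $f_k$ are locally uniformly bounded in $P^\circ$ by Jensen's inequality on small balls.
After passing to a subsequence, they converge locally uniformly in $P^\circ$ to a convex function $f$ \cite[Theorem 10.9]{Roc70}.
The formula $f(x)=\sup_{0\le t<1}f(tx)$ extends $f$ to a normalized lower semicontinuous convex function on $P$.
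For $t<1$,
\begin{align*}
\int_{\partial P}f(t\zeta)\,d\sigma=\lim_k\int_{\partial P}f_k(t\zeta)\,d\sigma\le1.
\end{align*}
Hence $b(f)\le1$ by monotone convergence, and $f\in\cC_*$ by Lemma \ref{lem:convex} (iv).
Lemma \ref{lem:convex} (ii) shows that $f_k\to f$ in $L^1(P)$, so
\begin{align*}
\int_PAf\,dx=\lim_k\big(1-\cL_A(f_k)\big)\ge1.
\end{align*}
Thus $\cL_A(f)\le0$ and $f\ne0$.
A nonzero normalized function is not affine, so $(\mathrm K)_{\cC_*}$ fails. \qed

\section{A priori estimates}\label{sec:estimates}
This section proves the following.

\begin{theorem}\label{thm:estimate}
Let $\mathcal A$ be a bounded subset of $C^\infty(P)$ and let $\Lambda>0$.
Consider all $u\in\widetilde\cS$ with $s(u)\in\mathcal A$ and $b(u)\le\Lambda$.
Their K\"ahler potentials $\varphi$ form a bounded subset of $C^\infty(X)$, and their K\"ahler forms satisfy $\omega\ge c\,\omega_0$ with a uniform $c>0$.
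\end{theorem}

Fix such a $u$ and write $A=s(u)$.
All constants below are independent of $u$.
Choose $\kappa\ge1$ with $\pm\Ric(\omega_0)\le(\kappa-1)\omega_0$.
Let $\psi_0=-\log\det D^2\phi_0(y)$, and put
\begin{align*}
F=\log\frac{\omega^n}{\omega_0^n}=\psi_0-\psi,\qquad f=F+\kappa\varphi,\qquad\tau=\tr_\omega\omega_0.
\end{align*}
We have
\begin{align}\label{eq:Ric}
\Ric(\omega)+\ddb f=\kappa\omega-\chi,\qquad
\omega_0\le\chi:=\kappa\omega_0-\Ric(\omega_0)\le2\kappa\omega_0.
\end{align}
Taking the trace gives
\begin{align}\label{eq:Laplacef}
\Delta f\le C-\tau.
\end{align}
The eigenvalues of $\omega_0$ with respect to $\omega$ have sum $\tau$ and product $e^{-F}$, so
\begin{align}\label{eq:eigen}
\tau\ge ne^{-F/n},\qquad\tau^{-1}\omega_0\le\omega\le e^F\tau^{n-1}\omega_0.
\end{align}

\subsection{The potential and the volume ratio}
The K\"ahler form $\Ric(\omega_0)+\kappa\omega_0$ has potential $\psi_0+\kappa\phi_0$.
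So there is a fixed polytope $Q$ for which $\psi_0+\kappa\phi_0-h_Q$ is bounded.
Put $h=h_Q-\kappa h_P$.
Then
\begin{align}\label{eq:h}
|\psi_0-h|\le C,\qquad h(y)\ge c_0|y|
\end{align}
for some $c_0>0$.
To see the second inequality, note that $h$ is Lipschitz and positively homogeneous.
If $h(e)\le0$ for a unit vector $e$, then $\psi_0$ is bounded above within distance one of the ray through $e$, contrary to $\int_{\R^n}e^{-\psi_0}dy=|P|$.
Since $h_Q\ge h$, it also follows that $0\in Q^\circ$.

\begin{lemma}\label{lem:rough}
We have $0\le\phi\le h_P$, $\int_{\R^n}|y|e^{-\psi}dy\le C$ and $\psi\ge-C$.
\end{lemma}
\begin{proof}
The first claim is the Legendre transform of $u\ge u(0)=0$.
The integral in the second is $\int_P|\nabla u|\,dx$.
On a chord of $P$ parallel to the $i$-th axis, the total variation of the nonnegative convex function $u$ is at most the sum of its values at the endpoints.
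Integrating over these chords gives $\int_P|u_{x_i}|\,dx\le Cb(u)$.

The third claim is Donaldson's \cite[Section 4.1]{Don05}, and we recall the argument.
Fix $\varepsilon>0$ with $\varepsilon|x|^2\le1/2$ on $P$.
Since $F$ is smooth on $X$, \eqref{eq:h} shows that $\psi\to\infty$ at $\partial P$.
So $\psi-\varepsilon|x|^2/2$ has an interior minimum.
There, \eqref{eq:Abreu} gives
\begin{align*}
A\ge u^{ij}(\varepsilon\delta_{ij}-\varepsilon^2x_ix_j)\ge\frac\varepsilon2\sum_iu^{ii}\ge\frac{n\varepsilon}2e^{-\psi/n}.
\end{align*}
Hence $\psi\ge-C$ at that point, and therefore everywhere.
\end{proof}

\begin{proposition}\label{prop:C0}
We have $|\varphi|+|F|\le C$.
\end{proposition}
\begin{proof}
The function $\Psi=\psi+\kappa\phi$ is a potential of $\Ric(\omega)+\kappa\omega$, and need not be convex.
It differs from $h_Q$ by a bounded function, although the bound is not yet uniform.
So its Legendre transform
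\begin{align*}
v(p)=\sup_{y\in\R^n}\big(\langle p,y\rangle-\Psi(y)\big),\qquad p\in Q^\circ,
\end{align*}
is bounded and convex, and the supremum is attained.
By Lemma \ref{lem:rough}, $v(0)=-\inf\Psi\le C$.
We compare the two finite numbers
\begin{align*}
M=\max\Big\{1,\sup_{Q^\circ}v\Big\},\qquad
m=\int_{\R^n}|y|^{n+1}e^{-\psi}dy=\int_P|\nabla u|^{n+1}dx.
\end{align*}

Let $\Gamma=\{y\mid D^2\Psi(y)\ge0\}$.
A point $y$ at which $v(p)$ is attained lies in $\Gamma$, satisfies $\nabla\Psi(y)=p$, and is a subgradient of $v$ at $p$.
Thus $y=\nabla v(p)$ for almost every $p$.
By \eqref{eq:Abreu}, $\phi^{ij}\Psi_{y_iy_j}=A+n\kappa\le C$.
The arithmetic-geometric mean inequality therefore gives $\det D^2\Psi\le C\det D^2\phi=Ce^{-\psi}$ on $\Gamma$.
By the area formula for the map $\nabla\Psi$,
\begin{align*}
\int_{Q^\circ}|\nabla v|^{n+1}dp\le\int_\Gamma|y|^{n+1}\det D^2\Psi\,dy\le Cm.
\end{align*}
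Together with $v(0)\le C$, Fact \ref{fact:Morrey} yields
\begin{align}\label{eq:Mm}
M\le C+Cm^{1/(n+1)}.
\end{align}

In the other direction, $v\le M$ implies $\Psi\ge h_Q-M$.
As $\phi\le h_P$, we obtain
\begin{align}\label{eq:psi}
\psi\ge h-M\ge c_0|y|-M.
\end{align}
In particular $\psi\ge c_0|y|/2$ where $|y|\ge2M/c_0$.
Splitting the integral $m$ at this radius and using Lemma \ref{lem:rough}, we find
\begin{align*}
m\le\Big(\frac{2M}{c_0}\Big)^n\int_{\R^n}|y|e^{-\psi}dy+\int_{\R^n}|y|^{n+1}e^{-c_0|y|/2}dy\le CM^n.
\end{align*}
With \eqref{eq:Mm} this gives $M\le CM^{n/(n+1)}$.
Hence $M\le C$ and $m\le C$.

Now \eqref{eq:h} and \eqref{eq:psi} give $F=\psi_0-\psi\le C$.
Fact \ref{fact:Morrey} gives $0\le u\le C$, so $|\varphi|\le\sup_P|u-u_0|\le C$.
The lower bound for $F$ is standard \cite[Proposition 2.1]{CC21a}.
At a minimum of $f$, \eqref{eq:Laplacef} gives $\tau\le C$, so $F\ge-C$ there by \eqref{eq:eigen}.
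As $\varphi$ is bounded, $f$ and $F$ are uniformly bounded below on $X$.
\end{proof}

From now on we use freely that $f$ is uniformly bounded, that $\omega^n$ and $\omega_0^n$ are uniformly comparable, and that $\tau\ge c$.

\subsection{An integral bound for the metric}
\begin{proposition}\label{prop:Lk}
For each integer $k\ge1$, $\int_X\tau^{k+1}\omega^n\le C_k$.
\end{proposition}
\begin{proof}
Let $B=\tau\omega-\omega_0$, so that $0\le B\le\tau\omega$.
This tensor is divergence free.
Indeed, in a unitary frame for $\omega$, the closedness of $\omega_0$ gives $\nabla_i(\omega_0)_{j\bar i}=\nabla_j(\omega_0)_{i\bar i}=\nabla_j\tau$.
By \eqref{eq:Ric},
\begin{align*}
\langle\Ric(\omega),\omega_0\rangle\ge-\langle\ddb f,\omega_0\rangle-2\kappa\tau^2
=-\tau\Delta f+\langle B,\ddb f\rangle-2\kappa\tau^2.
\end{align*}
So Fact \ref{fact:ChernLu} gives a constant $C'$ with
\begin{align*}
\Delta\log\tau\ge-\Delta f+\tau^{-1}\langle B,\ddb f\rangle-C'\tau.
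\end{align*}
Put $\alpha=\max\{k,C'\}$ and $\Phi=\log\tau-\alpha f$.
By \eqref{eq:Laplacef},
\begin{align}\label{eq:Phi}
\Delta\Phi\ge\tau-C_k+\tau^{-1}\langle B,\ddb f\rangle.
\end{align}

Multiply \eqref{eq:Phi} by $e^{k\Phi}$ and integrate against $\omega^n$.
The left side becomes $-kI$, where $I=\int_Xe^{k\Phi}|\partial\Phi|^2\omega^n$.
In the last term the weight is $\rho=e^{k\Phi}/\tau=e^{(k-1)\Phi-\alpha f}$.
Regard $B$ as a Hermitian form on covectors.
Integrating by parts and completing the square, we get
\begin{align*}
\int_X\rho\,\langle B,\ddb f\rangle\,\omega^n
&=\int_X\rho\,\big(\alpha B(\partial f,\partial f)-(k-1)\re B(\partial\Phi,\partial f)\big)\,\omega^n\\
&\ge-\frac{(k-1)^2}{4\alpha}\int_X\rho\,B(\partial\Phi,\partial\Phi)\,\omega^n\ge-kI.
\end{align*}
Therefore $\int_Xe^{k\Phi}(\tau-C_k)\,\omega^n\le0$.
Since $f$ is bounded, $\int_X\tau^{k+1}\omega^n\le C_k\int_X\tau^k\omega^n$ with a new constant, and H\"older's inequality completes the proof.
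\end{proof}

\subsection{A pointwise bound for the metric}
Fix finitely many coordinate balls $\{|z|<1\}$, each relatively compact in its chart, such that the balls $\{|z|<1/2\}$ cover $X$.
In one of them let $G=\log\det(g_{i\bar j})$.
This is $F$ plus a fixed smooth function, so $|G|\le C$.
Moreover,
\begin{align}\label{eq:G}
\Ric(\omega)=-\ddb G,\qquad\Delta G=-A\circ\mu.
\end{align}
Fix a uniform $\varepsilon>0$ with $4\varepsilon G^2\le1$, and put
\begin{align*}
q=|\partial G|^2,\qquad\gamma(G)=\tfrac12(G+\varepsilon G^2),\qquad U=e^{\gamma(G)}q+\tau.
\end{align*}

\begin{lemma}\label{lem:Bochner}
We have $\Delta U\ge cU^2-C\tau^{n+1}$.
\end{lemma}
\begin{proof}
Subscripts denote covariant derivatives in a unitary frame for $\omega$.
We have $q_j=G_{ij}G_{\bar i}+G_iG_{j\bar i}$, and by \eqref{eq:G} Bochner's formula reads
\begin{align*}
\Delta q=|G_{ij}|^2+|G_{i\bar j}|^2-G_{i\bar j}G_{\bar i}G_j+2\re\langle\partial\Delta G,\partial G\rangle.
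\end{align*}
The product rule then gives
\begin{align*}
e^{-\gamma}\Delta(e^\gamma q)={}&|G_{ij}+\gamma'G_iG_j|^2+|G_{i\bar j}|^2+(2\gamma'-1)G_{i\bar j}G_{\bar i}G_j+\gamma''q^2\\
&+\gamma'q\,\Delta G+2\re\langle\partial\Delta G,\partial G\rangle.
\end{align*}
Here $\gamma''=\varepsilon$ and $2\gamma'-1=2\varepsilon G$.
By the choice of $\varepsilon$, the third term on the right is at least $-\frac12|G_{i\bar j}|^2-\frac\varepsilon2q^2$.

Next, $|\Delta G|\le C$.
On the open orbit, $|\partial\Delta G|^2=\phi_{y_iy_j}A_{x_i}A_{x_j}$ is the squared $\omega$-length of $\sum_iA_{x_i}z_i\partial/\partial z_i$, written in the torus coordinates.
This vector has bounded $\omega_0$-length, so $|\partial\Delta G|^2\le C\tau^{n-1}$ on $X$ by \eqref{eq:eigen}.
Using Young's inequality and $\tau\ge c$, we obtain
\begin{align*}
\Delta(e^\gamma q)\ge c|\Ric(\omega)|^2+cq^2-C\tau^{n-1}.
\end{align*}
On the other hand, Fact \ref{fact:ChernLu} gives
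\begin{align*}
\Delta\tau\ge\tau\Delta\log\tau\ge-|\Ric(\omega)|\,\tau-C\tau^2.
\end{align*}
Add the two inequalities, absorb the term $|\Ric(\omega)|\,\tau$, and use $U^2\le C(q^2+\tau^2)$.
\end{proof}

\begin{proposition}\label{prop:C2}
We have $U\le C$ on $\{|z|<1/2\}$.
\end{proposition}
\begin{proof}
Let $\eta=1-|z|^2$ and $Z=\log(\eta^4U)$.
Since $Z\to-\infty$ at the boundary, $Z$ has a maximum $Z_*$ in the ball.
We must bound $Z_*$, and may assume $Z_*\ge2$.
Write $D$ for Euclidean derivatives on $\R^{2n}$, and set
\begin{align*}
\Gamma=\{z\mid Z(z)\ge Z_*-2,\ |DZ(z)|\le1,\ D^2Z(z)\le0\}.
\end{align*}
For $p\in\R^{2n}$ with $|p|\le1$, a maximum point of $Z-\langle p,z\rangle$ lies in $\Gamma$, and $DZ=p$ there.
So $DZ(\Gamma)$ contains the unit ball.

As a real operator, $\Delta$ has a coefficient matrix that is at most $C\tau$ times the identity and has determinant $4^{-2n}e^{-2G}\ge c$.
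The area formula and the arithmetic-geometric mean inequality give
\begin{align}\label{eq:ABP}
c\le\int_\Gamma\det(-D^2Z)\le C\int_\Gamma(-\Delta Z)^{2n}.
\end{align}
On $\Gamma$ we have $|D\log U|\le9/\eta$, so $|\partial\log U|^2\le C\tau\eta^{-2}$.
Also $\Delta\log\eta\ge-C\tau\eta^{-2}$.
Since $\eta^4U\ge1$ on $\Gamma$, we have $\eta^{-2}\le U^{1/2}$ there.
Lemma \ref{lem:Bochner}, the bounds $U\ge\tau\ge c$ and Young's inequality now show that, on $\Gamma$,
\begin{align*}
0\le-\Delta Z\le-cU+C\tau^{n+1}/U+C\tau U^{1/2}\le-\tfrac c2U+C\tau^{n+1}.
\end{align*}
Hence both $-\Delta Z\le C\tau^{n+1}$ and $e^{Z_*-2}\le U\le C\tau^{n+1}$ on $\Gamma$.
Multiplying \eqref{eq:ABP} by $e^{Z_*}$, we obtain
\begin{align*}
e^{Z_*}\le C\int_\Gamma\tau^{(2n+1)(n+1)}\le C
\end{align*}
by Proposition \ref{prop:Lk}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:estimate}}
Proposition \ref{prop:C2} and \eqref{eq:eigen} give $c\,\omega_0\le\omega\le C\omega_0$, and then a uniform bound for $|dF|_{\omega_0}$.
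Fact \ref{fact:EK}, applied to local potentials of $\omega$, bounds $\varphi$ in $C^{2,\beta}(X)$.

Suppose that $\varphi$ is bounded in $C^{k,\beta}$ with $k\ge2$.
Then the coefficients of $\Delta$ are bounded in $C^{k-2,\beta}$, and $\mu$ is bounded in $C^{k-1,\beta}$.
Schauder estimates for \eqref{eq:G} bound $G$ locally in $C^{k,\beta}$.
If $w$ is a local potential of $\omega$, differentiating $\log\det(w_{i\bar j})=G$ gives $\Delta(Dw)=DG$.
Schauder estimates then bound $\varphi$ in $C^{k+1,\beta}$, and the theorem follows by induction. \qed

\section{Proof of Theorem \ref{thm:YTD}}\label{sec:YTD}
We call a balanced $A$ \emph{stable} if $\cL_A$ satisfies the equivalent conditions of Theorem \ref{thm:equiv}.
Condition (2) of Theorem \ref{thm:YTD} says that $\overline s+V$ is stable.
So Propositions \ref{prop:necessary} and \ref{prop:exist} below, with $A=\overline s+V$, prove (1) $\Leftrightarrow$ (2).

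\subsection{Existence implies stability}
\begin{proposition}\label{prop:necessary}
For every $u\in\cS$, the function $A=s(u)$ is stable.
\end{proposition}
\begin{proof}
Let $\theta\ge0$ be smooth with compact support in $P^\circ$, and choose $\varepsilon>0$ with $(u^{ij})\ge\varepsilon\theta\,(\delta_{ij})$.
For $f\in\cS$, \eqref{eq:parts} gives
\begin{align*}
\cL_A(f)\ge\varepsilon\int_Pf\sum_i\theta_{x_ix_i}\,dx.
\end{align*}
By the two parts of Lemma \ref{lem:approx}, this holds for every $f\in\widetilde\cE_1$.
The right side is $\varepsilon$ times the integral of $\theta$ against the trace of the positive semidefinite measure $D^2f$.
So $\cL_A(f)\ge0$.
If $\cL_A(f)=0$, then $D^2f=0$ in $P^\circ$, as $\theta$ is arbitrary.
In that case $f=0$ on $P^\circ$, and on $P$ by Lemma \ref{lem:convex} (i).
This is $(\mathrm K)_{\cE_1}$.
\end{proof}

\subsection{Stability implies existence}
\begin{proposition}\label{prop:exist}
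If $A$ is stable, then $s(u)=A$ for some $u\in\cS$.
\end{proposition}
\begin{proof}
Put $A_t=(1-t)s(u_0)+tA$.
The set of $t\in[0,1]$ for which $s(u)=A_t$ has a solution in $\cS$ contains $0$.
We show that it is closed and open.

Both $A_0$ and $A_1$ are stable, and $\cL_{A_t}=(1-t)\cL_{A_0}+t\cL_{A_1}$.
So one $\delta>0$ satisfies $\cL_{A_t}\ge\delta b$ on $\widetilde\cS$ for all $t$.
A solution $u$ may be normalized without changing $s(u)$.
Taking $f=u$ in \eqref{eq:parts} then gives
\begin{align*}
\delta\,b(u)\le\cL_{A_t}(u)=n|P|.
\end{align*}
Theorem \ref{thm:estimate} applies, and closedness follows from the Arzel\`a-Ascoli theorem.

For openness, suppose that $\varphi_*$ gives a solution at $t_*$.
Extend $A_0$ and $A_1$ smoothly to $\R^n$.
For $S$-invariant $\varphi\in C^{4,\beta}(X)$ near $\varphi_*$ and affine $\ell$, consider
\begin{align*}
(t,\varphi,\ell)\longmapsto s(\omega)-(A_t+\ell)\circ\mu\in C^{0,\beta}(X)^S.
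\end{align*}
Let $\cD=\bar\partial\nabla^{1,0}$.
The variation of $s(\omega)$ is $-\cD^*\cD\dot\varphi+\langle\partial s(\omega),\partial\dot\varphi\rangle$; see \cite[Section 4.1]{Sz14}.
At the given solution the second term is $\sum_i(A_{t_*})_{x_i}\dot\varphi_{y_i}$, which is also the variation of $A_{t_*}\circ\mu$.
So the derivative in $(\varphi,\ell)$ at $(t_*,\varphi_*,0)$ is
\begin{align*}
(\dot\varphi,\dot\ell)\longmapsto-\cD^*\cD\dot\varphi-\dot\ell\circ\mu.
\end{align*}
The operator $\cD^*\cD$ is elliptic and self-adjoint, and it is real on invariant functions.
For a real invariant function $w$, the field $\nabla^{1,0}w=\sum_iw_{x_i}z_i\partial/\partial z_i$ is holomorphic exactly when the $w_{x_i}$ are constant.
Hence the invariant kernel of $\cD^*\cD$ consists of the functions $\ell\circ\mu$, and the derivative is surjective, with finite-dimensional kernel.

For $t$ near $t_*$, the implicit function theorem gives a solution of $s(\omega)=(A_t+\ell)\circ\mu$.
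It is smooth by the Schauder argument in the proof of Theorem \ref{thm:estimate}, so it corresponds to some $u\in\cS$.
Both $A_t$ and $A_t+\ell=s(u)$ are balanced.
Therefore $\int_P\ell^2\,dx=0$ and $\ell=0$.
\end{proof}

\subsection{Stability and coercivity}
It remains to show that (2) is equivalent to \eqref{eq:coercive}.
Assume (2), so that $L_V\ge\delta b$ on $\widetilde\cS$.
Both sides of \eqref{eq:coercive} are unchanged by adding affine functions, so let $u\in\widetilde\cS$.
For $\varepsilon>0$, apply $\log t\le t$ to the eigenvalues of $\varepsilon(D^2u_0)^{-1}D^2u$.
By \eqref{eq:parts} and Lemma \ref{lem:convex} (ii),
\begin{align*}
\int_P\log\frac{\det D^2u}{\det D^2u_0}\,dx
\le\varepsilon\cL_{s(u_0)}(u)-n|P|\log\varepsilon
\le C\varepsilon\,b(u)-n|P|\log\varepsilon.
\end{align*}
With $C\varepsilon=\delta/2$ this gives $\cM(u)\ge\frac\delta2b(u)-C$.
Since $\|u\|_J\le Cb(u)$ by Lemma \ref{lem:convex}, \eqref{eq:coercive} follows.

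Conversely, assume \eqref{eq:coercive}.
Given $f\in\PLQ$, take $u_k$ as in Lemma \ref{lem:approx} (i).
Since $D^2u_k\ge D^2u_0$,
\begin{align*}
L_V(u_k)\ge\cM(u_k)\ge\delta\|u_k\|_J-C.
\end{align*}
Dividing by $k$ and letting $k\to\infty$ gives $L_V(f)\ge\delta\|f\|_J$, which is (2).
This completes the proof of Theorem \ref{thm:YTD}. \qed

\end{document}
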